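\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Heis}{Heis}

\title[Uniform exponential growth for proper product actions]{A short proof of uniform exponential growth for proper product actions on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniform exponential growth, product actions, hyperbolic spaces, free semigroups}

\begin{document}

\begin{abstract}
Wan and Yang proved that a finitely generated group acting properly on a finite product of hyperbolic spaces, with coarsely dense orbits or with the shadowing property on the factors, has locally uniform exponential growth. This paper gives a short, self-contained proof. It uses the four-point inequality and a count of the conjugates of one element. It needs no Gromov boundary, no loxodromic elements and no classification of actions.
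\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a group generated by a finite symmetric set $S$. We always include $1$ in $S$, so that the set $S^n$ of products of $n$ elements of $S$ is the ball of radius $n$. Put
\[
\omega(H,S)=\lim_{n\to\infty}|S^n|^{1/n},\qquad \omega(H)=\inf_S\omega(H,S).
\]
The group $H$ has \textit{uniform exponential growth} if $\omega(H)>1$. A group $G$ has \textit{locally uniform exponential growth} if a single constant $\omega_0>1$ is a lower bound for $\omega(H)$ over all finitely generated subgroups $H\le G$ that are not virtually abelian.

Uniform exponential growth is known for non-elementary hyperbolic groups \cite{Kou} and for many hierarchically hyperbolic groups \cite{ANS}. It does not follow from exponential growth \cite{Wil}, or even from acylindrical hyperbolicity \cite{SS}. Bounds that are uniform over subgroups were obtained by Mangahas for mapping class groups \cite{Man} and by Kar--Sageev for free actions on CAT(0) square complexes \cite{KS}.

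A \textit{proper product action} of $G$ on hyperbolic spaces $X_1,\dots,X_l$ consists of isometric actions on the $X_i$ whose diagonal action on $X=\prod_{i=1}^lX_i$, with the $\ell_1$-metric, is metrically proper. Wan--Yang \cite{WY} studied such actions under one of two hypotheses: that orbits are coarsely dense in $X$, or that the factors have the shadowing property (Definition \ref{Shadow}). For Tits alternatives in a related setting, see Cui--Wan \cite{CW}.

\subsection{Uniform exponential growth}
The purpose of this paper is to reprove the following theorem \cite[Theorems 1.1 and 4.1]{WY}.

\begin{theorem}[Wan--Yang]\label{Main}
Let $G$ be a finitely generated group with a proper product action on hyperbolic spaces $X_1,\dots,X_l$. If the orbits are coarsely dense in $X$, or the action has the shadowing property on each factor, then $G$ has locally uniform exponential growth.
\end{theorem}

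The applications in \cite{WY} to colorable hierarchically hyperbolic groups and to BMW groups follow as they do there. The results of that paper on product set growth, which need further hypotheses, are not treated here.

\subsection{Comparison with earlier work}
We keep the plan of \cite{WY}, which is to play a large set of commutators against properness. The proof there constructs a short loxodromic element with a quasi-axis, classifies the actions on the factors, and analyzes actions on quasi-lines. It also passes to a subgroup of finite index, counts commutators in three cases according to nilpotency class, and quotes a ping-pong theorem of Breuillard--Fujiwara \cite{BF}. Three observations replace these steps.
\begin{enumerate}
\item \textit{One fixed point lemma is enough.} Isometries that keep a point close to a sphere have a common almost fixed point (Lemma \ref{Sphere}). This handles both the passage from the factors to the product and the commutators on one factor.
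\item \textit{Any long element will do for ping-pong.} Let $g$ move $x$ much further than the elements of a finite set $T$ do. Either ping-pong with half-spaces succeeds, or the points of $Tgx$ lie in at most two directions from $x$. In the second case, commutators of elements fixing the direction of $gx$ keep $x$ close to a sphere around $gx$ (Proposition \ref{OneFactor}).
\item \textit{Commutators can be counted in one conjugacy class.} If $H$ is not virtually abelian, then some short square $a$ has infinitely many conjugates, and $S^n$ already produces $n+1$ of them (Lemma \ref{Conj}). This bound is the same for all $H$, whereas the constant in \cite[Lemma 4.4]{WY} can depend on the index of a nilpotent subgroup.
\end{enumerate}
The only geometric result we quote is the stability of quasi-geodesics, which is used once, to interpret the shadowing hypothesis.

Several ingredients have precedents. Theorem \ref{Count} and the induction proving it are due to Wan--Yang \cite[\S3]{WY}, and Lemma \ref{Sphere} extends their Lemma 3.3 with a shorter proof. Lemma \ref{Linear} is a form of an inequality in \cite{BF}, obtained here by the classical argument with centers of bounded sets. Proposition \ref{OneFactor} is a finite-scale relative of the trichotomy in \cite[\S13]{BF}. Its proof uses half-spaces as in \cite{Kar} and a finite version of the Busemann quasi-character \cite{CCMT}. That commutators almost fix points on an almost invariant segment is familiar from limiting actions on $\mathbb R$-trees \cite{Pau}. Estimates for sets of isometries drawn directly from the four-point inequality appear in \cite{OR}, and the facts about finite conjugacy classes are classical \cite{Neu}.

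\subsubsection*{\textbf{Structure of the paper.}}
Section \ref{Pre} derives the geometric lemmas from the four-point inequality and recalls the shadowing property. Section \ref{Disp} bounds the size of a set with small displacement on every factor. Section \ref{UEG} proves Theorem \ref{Main}, and ends with a remark on the shadowing hypothesis.

\section{Preliminary}\label{Pre}

\subsection{Hyperbolic spaces and displacement}
We write $|p-q|$ for distance, $[p,q]$ for a geodesic, and $\langle p,q\rangle_x=\frac12(|p-x|+|q-x|-|p-q|)$ for the Gromov product. Hyperbolic spaces are geodesic, but need not be proper. We fix $\delta>0$ so that all of them satisfy the four-point inequality
\begin{equation}\label{4pt}
|p-q|+|r-x|\le\max\{|p-r|+|q-x|,\ |q-r|+|p-x|\}+2\delta,
\end{equation}
which can be rewritten as
\begin{equation}\label{Gromov}
\langle p,q\rangle_x\ge\min\{\langle p,r\rangle_x,\langle r,q\rangle_x\}-\delta .
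\end{equation}

Let a group $G$ act by isometries on a hyperbolic space $Y$. The \textit{displacement} of a finite nonempty set $A\subset G$ at $x\in Y$, and on $Y$, is
\[
\lambda(A,x)=\max_{s\in A}|x-sx|,\qquad \lambda(A,Y)=\inf_{x\in Y}\lambda(A,x).
\]
The triangle inequality gives $\lambda(A^n,x)\le n\lambda(A,x)$ and $\lambda(A,y)\le\lambda(A,x)+2|x-y|$.

\begin{lemma}\label{Mid}
If $m$ is the midpoint of $[p,q]$ and $s\in G$, then
\[
|m-sm|\le\diam\{p,q,sp,sq\}-|p-q|+4\delta .
\]
\end{lemma}
\begin{proof}
Taking $x=m$ in \eqref{4pt} gives, for every $r\in Y$,
\[
|r-m|\le\max\{|r-p|,|r-q|\}-\tfrac12|p-q|+2\delta .
\]
Apply this to $r=sm$. Then bound $|p-sm|$ and $|q-sm|$ by the same inequality for the midpoint $sm$ of $[sp,sq]$.
\end{proof}

The lemma has two consequences. The first produces long elements.

\begin{lemma}\label{Linear}
If $T\subset G$ is finite and $1\in T$, then $\diam(T^nx)\ge n(\lambda(T,Y)-4\delta)$ for all $x\in Y$ and $n\ge0$.
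\end{lemma}
\begin{proof}
Let $p,q\in T^nx$ realize the diameter, and let $m$ be the midpoint of $[p,q]$. For $s\in T$, the points $p,q,sp,sq$ lie in $T^{n+1}x$. By Lemma \ref{Mid},
\[
\lambda(T,Y)\le\lambda(T,m)\le\diam(T^{n+1}x)-\diam(T^nx)+4\delta,
\]
and the statement follows by induction.
\end{proof}

The second produces almost fixed points.

\begin{lemma}\label{Sphere}
Let $A\subset G$ be finite and nonempty, and let $x,z\in Y$. Suppose that
\[
\big|\,|cx-z|-|x-z|\,\big|\le M\qquad\text{for all }c\in A\cup A^2 .
\]
Then for some $t\in A$, the midpoint $m$ of $[x,tx]$ satisfies $\lambda(A,m)\le4M+8\delta$.
\end{lemma}
\begin{proof}
Choose $t\in A$ with $L:=|x-tx|$ maximal, and let $s\in A$. The distances from $z$ to the four points
\[
tx,\quad x,\quad sx,\quad stx
\]
differ from one another by at most $2M$. If $p,q,r$ are among these points, then \eqref{4pt} applied to $p,q,r,z$ gives
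\[
|p-q|\le\max\{|p-r|,|q-r|\}+2M+2\delta .
\]
Consecutive points of the list are at distance at most $L$. Using the last inequality twice, we see that the four points have diameter at most $L+4M+4\delta$. Lemma \ref{Mid} now gives $|m-sm|\le4M+8\delta$.
\end{proof}

\subsection{Free pairs}
Two elements $f_1,f_2\in G$ form a \textit{free pair} if distinct positive words in them represent distinct elements. We use the usual ping-pong criterion: if $U_1,U_2\subset Y$ are disjoint and nonempty, and $f_j(U_1\cup U_2)\subset U_j$ for $j=1,2$, then $f_1,f_2$ form a free pair. Indeed, after cancelling a common prefix, two distinct words either begin with different letters, or exactly one of them is empty. In both cases they send $U_1\cup U_2$ to different sets.

\subsection{Shadowing property}
Let $G$ be a finitely generated group with a proper product action on $X=\prod_{i=1}^lX_i$, and fix $o=(o_1,\dots,o_l)\in X$. The orbits are \textit{coarsely dense} if, for some $D$, every point of $X$ is within $D$ of $Go$.

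\begin{defn}[{\cite[Definition 2.14]{WY}}]\label{Shadow}
The action has the \textit{shadowing property on each factor} if a Cayley graph of $G$ carries a family of uniform quasi-geodesics, closed under subpaths and joining any two vertices, whose images under each orbit map $g\mapsto go_i$ are uniform unparametrized quasi-geodesics.
\end{defn}

One family serves all the factors, as in the introduction of \cite{WY} and the proof of its Proposition 3.2. Remark \ref{Common} shows that Theorem \ref{Main} would be false otherwise.

In a hyperbolic space, the Hausdorff distance between a quasi-geodesic and a geodesic with the same endpoints is bounded in terms of $\delta$ and the quasi-geodesic constants \cite[Theorem III.H.1.7]{BH}. So shadowing provides a constant $D$ with the following property, which is all that we use.
\begin{itemize}
\item[(S)] For all $g,h\in G$ there is a set $\gamma\subset G$ such that, for every $i$, the Hausdorff distance between $\gamma o_i$ and any geodesic $[go_i,ho_i]$ is at most $D$.
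\end{itemize}

\section{Displacement for product actions}\label{Disp}

In this section $G$ is as in Theorem \ref{Main}, and $D$ is the constant of coarse density or of (S). We show that a set which almost fixes a point in every factor is small.

\begin{theorem}\label{Count}
For every $M>0$ there is an integer $N=N(M)\ge1$ such that every finite nonempty $A\subset G$ with $\lambda(A,X_i)<M$ for all $i$ has at most $N$ elements.
\end{theorem}
\begin{proof}
Put $M_0=8M+8\delta$ and $M_i=3M_{i-1}+2D$. It suffices to find $g\in G$ with $\lambda(A,go_j)\le M_l$ for all $j$. For then $g^{-1}Ag$ lies in the set $\{h\in G:|o-ho|\le lM_l\}$, which is finite by properness and does not depend on $A$. Choose $z_i\in X_i$ with $\lambda(A,z_i)<M$.

\textbf{Case I}: the orbits are coarsely dense. Take $g$ with $go$ within $D$ of $(z_1,\dots,z_l)$. Then $\lambda(A,go_j)\le M+2D\le M_l$ for all $j$.

\textbf{Case II}: (S) holds. By induction on $i$, we find $g\in G$ with $\lambda(A,go_j)\le M_i$ for all $j\le i$. There is nothing to prove for $i=0$. Suppose that $g$ works for $i-1$, and put $x=go_i$. For $c\in A\cup A^2$,
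\[
\big|\,|cx-z_i|-|x-z_i|\,\big|\le|z_i-cz_i|\le2M .
\]
Lemma \ref{Sphere} gives $t\in A$ and $m\in[go_i,tgo_i]$ with $\lambda(A,m)\le M_0$. Apply (S) to $g$ and $tg$, and pick $g'\in\gamma$ with $|g'o_i-m|\le D$. Then $\lambda(A,g'o_i)\le M_0+2D\le M_i$.

For $j<i$, the point $g'o_j$ is within $D$ of the segment $[go_j,tgo_j]$, whose length is at most $M_{i-1}$. Hence $\lambda(A,g'o_j)\le M_{i-1}+2(M_{i-1}+D)=M_i$. So $g'$ works for $i$.
\end{proof}

\section{Uniform exponential growth}\label{UEG}

We prove Theorem \ref{Main} in the following quantitative form.

\begin{theorem}\label{Quant}
Let $G$ be as in Theorem \ref{Main}, and put $K=401\cdot2^lN$, where $N=N(200\delta)$ is given by Theorem \ref{Count}. If a finite symmetric set $S\subset G$ with $1\in S$ generates a subgroup $H$ that is not virtually abelian, then $S^K$ contains a free pair. In particular, $\omega(H)\ge2^{1/K}$.
\end{theorem}

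We begin with the algebra.

\begin{lemma}\label{Conj}
For $H$ and $S$ as above, there is $u\in S^2$ such that, for every $n\ge0$, the set $A_n=\{gu^2g^{-1}:g\in S^n\}$ has at least $n+1$ elements.
\end{lemma}
\begin{proof}
The elements of $H$ whose centralizer has finite index form a normal subgroup $F$. Suppose that $u^2\in F$ for all $u\in S^2$. Then $s^2=(st)^2=1$ in $H/F$ for all $s,t\in S$, so $H/F$ is generated by finitely many commuting involutions. Thus $F$ has finite index, and is finitely generated. Intersecting the centralizers of its generators shows that the center of $F$ has finite index in $H$, a contradiction.

Hence some $u^2$ with $u\in S^2$ has an infinite conjugacy class. We have $A_n\subset A_{n+1}$. If equality held, the finite set $A_n$ would be invariant under conjugation by $S$, and so would be the whole class. Therefore every inclusion is strict.
\end{proof}

Next we consider a single factor. Write $[g,h]=ghg^{-1}h^{-1}$ and $\mathcal C(Q)=\{[g,h]:g,h\in Q\}$.

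\begin{proposition}\label{OneFactor}
Let a group act by isometries on a hyperbolic space $Y$, and let $T$ be a finite symmetric subset containing $1$. If $T^{401}$ contains no free pair, then there is a symmetric set $P\subset T^2$ containing $1$ such that:
\begin{enumerate}
\item[(a)] for any $t_1,t_2,t_3\in T$, we have $t_i^{-1}t_j\in P$ for some $i\ne j$;
\item[(b)] $\lambda(\mathcal C(P^2),Y)<200\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\lambda(T,Y)<10\delta$, then $P=T^2$ works, because $\mathcal C(P^2)\subset T^{16}$.

Otherwise, choose $x\in Y$ with $L:=\lambda(T,x)\le\lambda(T,Y)+\delta$. Then $L\ge10\delta$, so $\lambda(T,Y)-4\delta\ge L/2$. By Lemma \ref{Linear}, $\diam(T^{200}x)\ge100L$. Hence there is $g\in T^{400}$ such that the point $z=gx$ satisfies $\rho:=|x-z|\ge100L$. Define
\[
P=\{v\in T^2:\ |z-vz|\le\rho+8L\}.
\]
This set is symmetric and contains $1$.

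\textbf{Verification of (a).} Suppose that (a) fails for $t_1,t_2,t_3$. For $i\ne j$ we then have $|t_iz-t_jz|>\rho+8L$, while $|x-t_iz|\le\rho+L$. Thus
\begin{equation}\label{Apart}
\langle t_iz,t_jz\rangle_x<\rho/2-3L\qquad(i\ne j).
\end{equation}
Consider the half-spaces
\[
U=\{p\in Y:|p-gx|<|p-x|\},\qquad V=\{p\in Y:|p-g^{-1}x|\le|p-x|\}.
\]
Then $z\in U$ and $g(Y\setminus V)=U$. Since $|x-t_ix|\le L$, the definitions give
\[
\langle p,t_iz\rangle_x\ge\rho/2-L\quad\text{for }p\in t_iU,\qquad
\langle p,g^{-1}x\rangle_x\ge\rho/2\quad\text{for }p\in V .
\]
If $t_iU$ meets $t_jU$, then \eqref{Gromov} gives $\langle t_iz,t_jz\rangle_x\ge\rho/2-L-\delta$. If $t_iU$ meets $V$, it gives $\langle t_iz,g^{-1}x\rangle_x\ge\rho/2-L-\delta$. So if both $t_iU$ and $t_jU$ meet $V$, then $\langle t_iz,t_jz\rangle_x\ge\rho/2-L-2\delta$.

By \eqref{Apart}, the three sets $t_iU$ are therefore pairwise disjoint, and at most one of them meets $V$. Say that $t_1U$ and $t_2U$ miss $V$. Then $t_jg$ maps $t_1U\cup t_2U$ into $t_jU$ for $j=1,2$. So $t_1g,t_2g$ form a free pair in $T^{401}$, a contradiction.

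\textbf{Verification of (b).} Put $\beta(h)=|hx-z|-|x-z|$. We claim that
\begin{equation}\label{QM}
|\beta(vw)-\beta(v)-\beta(w)|\le2\delta\qquad\text{for }v\in P,\ w\in P^{15}.
\end{equation}
Expanding the Gromov products gives
\[
\beta(vw)-\beta(v)-\beta(w)=2\langle wx,z\rangle_x-2\langle wx,v^{-1}z\rangle_x .
\]
Both products on the right are at most $|x-wx|\le30L$. On the other hand, $v^{-1}\in P$ and $|x-v^{-1}z|\ge\rho-2L$, so
\[
\langle z,v^{-1}z\rangle_x\ge\rho/2-5L\ge45L .
\]
By \eqref{Gromov}, each of the two products is therefore at least the other minus $\delta$. This proves \eqref{QM}.

Let $A=\mathcal C(P^2)$, and note that $1\in A$. Any $c\in A\cup A^2=A^2$ is a product $v_1\cdots v_{16}$ of elements of $P$, in which the letters can be matched into eight pairs $v,v^{-1}$. By \eqref{QM}, $\beta(c)$ is within $30\delta$ of $\sum_k\beta(v_k)$. Since $\beta(1)=0$, \eqref{QM} also gives $|\beta(v)+\beta(v^{-1})|\le2\delta$ for each pair. Hence $|\beta(c)|\le46\delta$, and Lemma \ref{Sphere} yields $\lambda(A,Y)\le192\delta$.
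\end{proof}

\begin{proof}[Proof of Theorem \ref{Quant}]
Put $n=2^lN\ge2$ and $T=S^n$. Suppose that $S^K=T^{401}$ contains no free pair. Let $P_i$ be given by Proposition \ref{OneFactor} for the factor $X_i$, and put $Q=\bigcap_{i=1}^lP_i^2$. By (b) and Theorem \ref{Count},
\begin{equation}\label{Few}
|\mathcal C(Q)|\le N .
\end{equation}
We now use (a) to find more commutators than this.

Let $u\in S^2\subset T$ be given by Lemma \ref{Conj}, and put $a=u^2$. Applied to $u^{-1},1,u$, property (a) shows that $u\in P_i$ or $u^2\in P_i$, for each $i$. Thus $a\in Q$.

Next, $T\subset P_i\cup t_iP_i$ for some $t_i\in T$. This is clear if $T\subset P_i$. Otherwise take $t_i\in T\setminus P_i$, and apply (a) to $1,t_i,t$ for each $t\in T$. Intersecting these covers for $i=1,\dots,l$, we cover $T$ by $2^l$ sets, such that $g^{-1}g'\in Q$ whenever $g,g'$ lie in the same set.

By Lemma \ref{Conj}, there are $n+1>2^lN$ elements of $T$ that conjugate $a$ to distinct elements. One of the $2^l$ sets contains $N+1$ of them, say $g_0,\dots,g_N$. The commutators
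\[
[g_0^{-1}g_j,\,a]=g_0^{-1}\,(g_jag_j^{-1})\,g_0a^{-1},\qquad 0\le j\le N,
\]
are distinct and lie in $\mathcal C(Q)$. This contradicts \eqref{Few}.

Hence $S^K$ contains a free pair, so $|S^{Kk}|\ge2^k$ for all $k$, and $\omega(H,S)\ge2^{1/K}$. The constant $K$ depends on neither $S$ nor $H$, so Theorem \ref{Main} follows with $\omega_0=2^{1/K}$.
\end{proof}

We close with an example concerning the hypothesis. It plays no part in the proof.

\begin{remark}\label{Common}
Theorem \ref{Main} fails if each factor is allowed its own family of paths in Definition \ref{Shadow}. Let $\mathcal O$ be the ring of integers of a totally real cubic field, and $E$ its group of totally positive units. Put $G=\Heis(\mathcal O)\rtimes E$, where $e\in E$ acts on the Heisenberg group by $(a,b,c)\mapsto(ea,eb,e^2c)$. This group contains $\Heis(\mathbb Z)$, which has polynomial growth and is not virtually abelian.

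Identify $Y=\Heis(\mathbb R)\rtimes\mathbb R_{>0}$ with the complex hyperbolic plane, scaled so that the height $\log e$ is $1$-Lipschitz and is arc length along the vertical geodesics. By Dirichlet's unit theorem, the three real embeddings of $\mathcal O$ make $G$ a cocompact lattice in the subgroup $Z\subset Y^3$ where the heights sum to zero. So $G$ has a proper product action on $Y^3$.

We construct a family of paths for the first factor; the other two are symmetric. Let $p,q\in Z$. Starting from $p$, move the first, second and third coordinates in turn along geodesics to $q_1$, $q_2$ and $q_3$. During these three moves, stay in $Z$ by sliding the second, third and second coordinate, respectively, along a vertical geodesic. The path ends at $q$, because its second coordinate ends on the vertical through $q_2$ at the correct height. No move ends further from $q$ than it began, so each has length at most $2|p-q|$.

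Now take a shortest path in $Z$ from $p$ to $q$ whose first coordinate runs monotonically along $[p_1,q_1]$; one exists by the Arzel\`a--Ascoli theorem. Every subpath is again a shortest path of this kind, so its length is at most $6$ times the distance between its endpoints. These paths are thus uniform quasi-geodesics that project to unparametrized geodesics in the first factor. The \v Svarc--Milnor lemma transfers them, with their subpaths, to a Cayley graph of $G$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ANS} C. R. Abbott, T. Ng and D. Spriano, \emph{Hierarchically hyperbolic groups and uniform exponential growth}, Math. Z. \textbf{306} (2024).

\bibitem{BF} E. Breuillard and K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier \textbf{71} (2021), 317--391.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

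\bibitem{CCMT} P.-E. Caprace, Y. Cornulier, N. Monod and R. Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. \textbf{17} (2015), 2903--2947.

\bibitem{CW} J. Cui and R. Wan, \emph{Tits Alternative in groups with proper product actions on proper Gromov-hyperbolic spaces}, arXiv:2604.04007.

\bibitem{KS} A. Kar and M. Sageev, \emph{Uniform exponential growth for CAT(0) square complexes}, Algebr. Geom. Topol. \textbf{19} (2019), 1229--1245.

\bibitem{Kar} A. Karlsson, \emph{On the dynamics of isometries}, Geom. Topol. \textbf{9} (2005), 2359--2394.

\bibitem{Kou} M. Koubi, \emph{Croissance uniforme dans les groupes hyperboliques}, Ann. Inst. Fourier \textbf{48} (1998), 1441--1453.

\bibitem{Man} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. \textbf{19} (2010), 1468--1480.

\bibitem{Neu} B. H. Neumann, \emph{Groups with finite classes of conjugate elements}, Proc. London Math. Soc. (3) \textbf{1} (1951), 178--187.

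\bibitem{OR} E. Oreg\'on-Reyes, \emph{Properties of sets of isometries of Gromov hyperbolic spaces}, Groups Geom. Dyn. \textbf{12} (2018), 889--910.

\bibitem{Pau} F. Paulin, \emph{Topologie de Gromov \'equivariante, structures hyperboliques et arbres r\'eels}, Invent. Math. \textbf{94} (1988), 53--80.

\bibitem{SS} R. Sauer and E. Schesler, \emph{An acylindrically hyperbolic group of non-uniform exponential growth}, arXiv:2606.15945.

\bibitem{WY} R. Wan and W. Yang, \emph{Uniform exponential growth for groups with proper product actions on hyperbolic spaces}, arXiv:2307.08400.

\bibitem{Wil} J. S. Wilson, \emph{On exponential growth and uniformly exponential growth for groups}, Invent. Math. \textbf{155} (2004), 287--303.

\end{thebibliography}
\end{document}
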